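\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sbA}{{\boldsymbol{A}}}
\newcommand{\sbB}{{\boldsymbol{B}}}
\newcommand{\sbL}{{\boldsymbol{L}}}
\newcommand{\Fma}{\boldsymbol{\mathit{Fm}}}
\newcommand{\Fms}{\mathit{Fm}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ov}{\overline}
\newcommand{\no}{\mathord{\sim}}
\newcommand{\Rig}{\,\Rightarrow\,}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\title[A Short Proof for Weak Excluded Middle Laws]{A Short Proof of the Bridge Theorem for\\ Weak Excluded Middle Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak excluded middle law, inconsistency lemma, protoalgebraic logic, algebraizable logic, algebraic lattice}

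\begin{abstract}
L\'{a}vi\v{c}ka, Moraschini and Raftery proved that a protoalgebraic deductive system with an inconsistency lemma has a weak excluded middle law iff each proper meet-irreducible deductive filter has a greatest proper extension, and that it suffices to test the subdirectly irreducible reduced models. We give a short, self-contained proof, which rests on one observation about maximal consistent sets. It needs no description of filter generation and no theory of pseudo-complemented semilattices. The versions of the theorem for quasivarieties and for algebraic lattices are also obtained.
\end{abstract}

\maketitle

\section{Introduction}

The logic $\mathbf{KC}$, studied by Jankov \cite{Jan68}, results from adding the axiom ${\neg p\vee\neg\neg p}$ to intuitionistic propositional logic. Its extensions can be recognized from congruence lattices alone: the axiom holds throughout a variety of Heyting algebras just when each subdirectly irreducible algebra in the variety has a largest proper congruence (cf.\ \cite[p.\,67]{Gab81}).

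This fact has little to do with the intuitionistic signature. Raftery \cite{Raf13} isolated the relevant behaviour of negation in the notion of an \emph{inconsistency lemma} (IL), and L\'{a}vi\v{c}ka and P\v{r}enosil \cite{LP} treated excluded middle laws as principles of reasoning by cases. Building on these ideas, L\'{a}vi\v{c}ka, Moraschini and Raftery \cite{LMR22} defined a general \emph{weak excluded middle law} (WEML) and extended the characterization of $\mathbf{KC}$ to all protoalgebraic deductive systems with an IL.

Their proof transfers the hypotheses from formulas to arbitrary algebras. It invokes \cite[Thms.\,3.6, 3.7]{Raf13} to make the compact filters of each algebra into a dually pseudo-complemented semilattice. A further syntactic construction turns the WEML into a law of these semilattices \cite[Thm.\,5.3]{LMR22}. Both steps depend on a description of filter generation in protoalgebraic logics. The conclusion is then drawn from a theorem on algebraic lattices \cite[Thm.\,6.2]{LMR22}, proved with the help of an identity of Frink \cite{Fri62}. Later, Fornasiere and Moraschini \cite{FM24} recovered the result from their much more general Sahlqvist theory, which also passes through the semilattices of compact filters.

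The proof given here dispenses with all of these steps. The desired conclusion concerns only the order type of the interval above a filter, and every such interval already occurs in an absolutely free algebra. There, the hypotheses are available by a renaming of variables, and the argument is as follows. Let $T$ be a consistent meet-irreducible theory and $M$ a maximal consistent extension of $T$. If $\alpha\notin M$, then $\neg\alpha\in M$, so $\neg\neg\alpha\notin T$. The WEML now forces $\neg\alpha\in T$, so no consistent extension of $T$ contains $\alpha$. Thus, $M$ is the \emph{greatest} consistent extension of $T$.

The tools are classical, and our contribution is to show that they suffice. Lemma~\ref{correspondence} is the Correspondence Theorem of Blok and Pigozzi \cite{BP86}; its brief proof is included. Combining it with an enlargement of the set of variables is a known method in abstract algebraic logic (see \cite{Cze01,Fon16} for transfer theorems in general). The argument just sketched adapts familiar reasoning about prime ideals in Stone lattices, a subject that goes back to Gr\"{a}tzer and Schmidt \cite{GS57}. For earlier uses of maximal consistent sets in connection with inconsistency lemmas, see \cite{Hor24,LP}.

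The main result is Theorem~\ref{main}, which is \cite[Thm.\,6.3]{LMR22}. Its form for quasivarieties is deduced in Section~\ref{algebraizable section}. The lattice theorem of \cite{LMR22} is no longer needed for either, but Section~\ref{lattice section} shows that it follows from the same observation.\,\footnote{\,Results of \cite{LMR22} are numbered as in its arXiv version.}

\section{Preliminaries}

Throughout, $\,\vdash$ is a \emph{deductive system}: a finitary, substitution-invariant consequence relation on the algebra $\Fma$ of formulas over an infinite set of variables, which includes $v_1,v_2,\dots$\,. All algebras are non-empty and have the signature of $\Fma$. The closed sets of $\,\vdash$ are its \emph{theories}. A set of formulas is \emph{inconsistent} if it entails every formula.

A subset $F$ of an algebra $\sbA$ is a \emph{filter} if $g^{-1}[F]$ is a theory for each homomorphism $g\colon\Fma\to\sbA$. We write $Y\vdash_\sbA a$ when $a$ belongs to the filter generated by $Y$. This is a finitary consequence relation on $A$, and it is just $\,\vdash$ when $\sbA=\Fma$. Inverse images of filters under a homomorphism $h\colon\sbB\to\sbA$ are filters, so
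\begin{equation}\label{hom}
Y\vdash_\sbB b \quad\text{implies}\quad h[Y]\vdash_\sbA h(b).
\end{equation}

If $T$ is a closed set of a consequence relation on a set $E$, then $[T,E]$ denotes the lattice of closed sets containing $T$, and $[T,E)$ consists of its \emph{proper} members, i.e., those other than $E$. We call $T$ \emph{meet-irreducible} if it is not the intersection of two strictly larger closed sets, and \emph{completely meet-irreducible} if it is not the intersection of any family of strictly larger closed sets (whence $T\neq E$). Both properties depend only on the lattice $[T,E]$.

The system $\,\vdash$ is \emph{protoalgebraic} if some set $\Lambda(v_1,v_2)$ of formulas in two variables satisfies
\[
\vdash\Lambda(v_1,v_1)\qquad\text{and}\qquad v_1,\Lambda(v_1,v_2)\vdash v_2.
\]
Here and below, commas on the left of a turnstile signify unions, and a set on the right is read conjunctively.

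\begin{lem}[\cite{BP86}]\label{correspondence}
Let\/ $\,\vdash$ be protoalgebraic, let $h\colon\sbB\to\sbA$ be a surjective homomorphism, and let\/ $T$ be a filter of $\sbB$ with $T=h^{-1}[h[T]]$. Then $h[T]$ is a filter of $\sbA$, and\/ $[T,B]\cong[h[T],A]$.
\end{lem}

\begin{proof}
Let $U\in[T,B]$, and suppose $b\in U$ and $h(b)=h(c)$. Then
\[
h[\Lambda^\sbB(b,c)]=h[\Lambda^\sbB(b,b)]\subseteq h[T],
\]
so $\Lambda^\sbB(b,c)\subseteq T\subseteq U$, whence $c\in U$. Thus, $U=h^{-1}[h[U]]$. As $h$ is surjective, any homomorphism $g\colon\Fma\to\sbA$ is $h\circ k$ for some homomorphism $k\colon\Fma\to\sbB$, and then $g^{-1}[h[U]]=k^{-1}[U]$ is a theory. So, $h[U]$ is a filter. The direct and inverse image maps of $h$ are therefore mutually inverse, inclusion-preserving maps between the two intervals.
\end{proof}

\section{Inconsistency Lemmas}

By a \emph{tuple} we mean a non-empty finite sequence. In inclusions and entailments, a tuple stands for the set of its entries. Elements are treated as tuples of length one.

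\begin{defn}[\cite{Raf13}]\label{il def}
An \emph{inconsistency lemma} for $\,\vdash$ is given by finite sets of formulas $\Psi_n(v_1,\dots,v_n)$, one for each $n\geq 1$, such that
\[
\Gamma\cup\ov{\alpha}\text{ \,is inconsistent}\quad\text{iff}\quad\Gamma\vdash\Psi_n(\ov{\alpha}),
\]
for every set $\Gamma$ of formulas and every $n$-tuple $\ov{\alpha}$ of formulas.
\end{defn}

We may assume that the sets $\Psi_n$ are non-empty.\,\footnote{\,Otherwise, $v_1\vdash v_2$. Then every proper filter is empty, and every $\Psi_n(\ov{\alpha})$ consists of theorems, so the first premise of the law (W) below already yields its conclusion. In this case, all the conditions of Theorem~\ref{main} hold trivially.} Fix an enumeration of each, and for an $n$-tuple $\ov{a}$ in an algebra $\sbA$, let $\no\ov{a}$ be the tuple $\Psi_n^\sbA(\ov{a})$. The operation $\no$ can be iterated, and it commutes with homomorphisms.

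Consider the following laws, for a consequence relation $\Vdash$ on a set $E$ and an operation $\no$ on its tuples, where $Y$, $\ov{a}$ and $b$ range over the subsets, tuples and elements of $E$:
\begin{gather}
\ov{a},\no\ov{a}\Vdash b;\tag{N1}\\
\text{if \,$Y,\ov{a}\Vdash\no\ov{a}$, \,then \,$Y\Vdash\no\ov{a}$.}\tag{N2}
\end{gather}
A deductive system with an IL satisfies both. Indeed, (N1) comes from taking $\Gamma=\no\ov{\alpha}$ in Definition~\ref{il def}. And if $\Gamma,\ov{\alpha}\vdash\no\ov{\alpha}$, then $\Gamma\cup\ov{\alpha}$ is inconsistent, by (N1), so $\Gamma\vdash\no\ov{\alpha}$.

\begin{lem}\label{key}
Let\/ $\Vdash$ be a finitary consequence relation on a set $E$, satisfying\/ \textup{(N1)} and\/ \textup{(N2)}. For a proper closed set\/ $T$, the following are equivalent.
\begin{enumerate}
\item $[T,E)$ has a greatest element.
\item The join of any two members of\/ $[T,E)$ is proper.
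\item For each tuple $\ov{a}$, we have $\no\ov{a}\subseteq T$ or $\no\no\ov{a}\subseteq T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i)$\Rig$(ii) is immediate.

(ii)$\Rig$(iii): By (N1), the closures of $T\cup\ov{a}$ and $T\cup\no\ov{a}$ have join $E$, so one of them is $E$. Then (N2) gives $\no\ov{a}\subseteq T$ in the first case, and $\no\no\ov{a}\subseteq T$ in the second.

(iii)$\Rig$(i): As $\Vdash$ is finitary and $E$ is the closure of a finite set, by (N1), Zorn's Lemma provides a maximal member $M$ of $[T,E)$. Let $a\in E\setminus M$. The closure of $M\cup\{a\}$ is $E$, so $\no a\subseteq M$, by (N2). Then $\no\no a\nsubseteq M$, by (N1), so (iii) forces $\no a\subseteq T$. By (N1) again, no member of $[T,E)$ contains $a$. Hence, every member of $[T,E)$ is a subset of $M$.
\end{proof}

\section{Weak Excluded Middle Laws}

To (N1) and (N2) we now add a third law:
\begin{equation}
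\text{if \,$Y,\no\ov{a}\Vdash b$ \,and\, $Y,\no\no\ov{a}\Vdash b$, \,then \,$Y\Vdash b$.}\tag{W}
\end{equation}

\begin{defn}[\cite{LMR22}]
A \emph{weak excluded middle law} for $\,\vdash$ is an inconsistency lemma for which $\,\vdash$ satisfies (W).
\end{defn}

These laws are insensitive to the number of variables.

\begin{lem}\label{free}
If\/ $\,\vdash$ has a WEML and $\sbB$ is an absolutely free algebra, then\/ $\,\vdash_\sbB$ satisfies\/ \textup{(N1)}, \textup{(N2)} and\/ \textup{(W)}.
\end{lem}

\begin{proof}
Take an instance in $\sbB$ of one of the laws, and suppose its premises (if any) hold. By finitarity, we may assume that $Y$ is finite, so the instance involves only finitely many free generators of $\sbB$. Renaming these as distinct variables, and back again, we obtain homomorphisms $s\colon\sbB\to\Fma$ and $r\colon\Fma\to\sbB$ such that $r\circ s$ fixes every element in the instance. By (\ref{hom}), $s$ carries the instance to an instance of the same law in $\Fma$, with true premises. The conclusion of that instance is therefore true, and applying $r$ to it gives the required conclusion in $\sbB$, by (\ref{hom}).
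\end{proof}

\section{Reduced Matrix Models}

For a filter $F$ of $\sbA$, let $\Omega^\sbA F$ be the largest congruence $\theta$ of $\sbA$ such that $F$ is a union of $\theta$--classes. (It is the join of all such congruences.) The pair $\langle\sbA,F\rangle$ is a \emph{reduced model} of $\,\vdash$ if $\Omega^\sbA F$ is the identity relation. A reduced model is \emph{subdirectly irreducible} if its filter is completely meet-irreducible.

\begin{thm}[{\cite[Thm.\,6.3]{LMR22}}]\label{main}
For a protoalgebraic deductive system\/ $\,\vdash$ with an IL, the following are equivalent.
\begin{enumerate}
\item $\,\vdash$ has a WEML.
\item $[F,A)$ has a greatest element, for each proper meet-irreducible filter $F$ of each algebra $\sbA$.
\item $[F,A)$ has a greatest element, for each subdirectly irreducible reduced model\/ $\langle\sbA,F\rangle$ of\/ $\,\vdash$.
\end{enumerate}
\end{thm}

\begin{proof}
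(i)$\Rig$(ii): Choose a homomorphism $h$ from an absolutely free algebra $\sbB$ onto $\sbA$, and let $T=h^{-1}[F]$. By Lemma~\ref{correspondence}, $[T,B]\cong[F,A]$, so $T$ is proper and meet-irreducible. By Lemma~\ref{free}, $\,\vdash_\sbB$ satisfies (N1), (N2) and (W). For any tuple $\ov{b}$ in $B$, the law (W) says that $T$ is the intersection of the filters generated by $T\cup\no\ov{b}$ and by $T\cup\no\no\ov{b}$. So, $T$ is one of these two filters, i.e., $\no\ov{b}\subseteq T$ or $\no\no\ov{b}\subseteq T$. By Lemma~\ref{key}, $[T,B)$ has a greatest element, and hence so does $[F,A)$.

(ii)$\Rig$(iii) holds because completely meet-irreducible filters are proper and meet-irreducible.

(iii)$\Rig$(i): We verify the contrapositive of (W). Suppose $\Gamma\nvdash\varphi$. By finitarity and Zorn's Lemma, some theory $T\supseteq\Gamma$ is maximal with respect to omitting $\varphi$. All strictly larger theories contain $\varphi$, so $T$ is completely meet-irreducible.

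Let $\theta=\Omega^{\Fma}T$, and let $F$ be the image of $T$ in $\sbA=\Fma/\theta$. By Lemma~\ref{correspondence}, $F$ is a filter and $[T,\Fms]\cong[F,A]$. The model $\langle\sbA,F\rangle$ is reduced, by the maximality of $\theta$, and the isomorphism shows that it is subdirectly irreducible. By (iii), therefore, $[T,\Fms)$ has a greatest element. Given a tuple $\ov{\alpha}$ of formulas, Lemma~\ref{key} now yields $\no\ov{\alpha}\subseteq T$ or $\no\no\ov{\alpha}\subseteq T$. Since $\Gamma\subseteq T$ and $\varphi\notin T$, it follows that $\Gamma,\no\ov{\alpha}\nvdash\varphi$ or $\Gamma,\no\no\ov{\alpha}\nvdash\varphi$.
\end{proof}

\section{Algebraizable Logics}\label{algebraizable section}

Let $\K$ be a quasivariety. A congruence $\theta$ of $\sbA$ is a \emph{$\K$--congruence} if ${\sbA/\theta\in\K}$, and it is \emph{proper} if $\theta\neq A\times A$. An algebra $\sbA\in\K$ belongs to $\K_\textup{RFSI}$ [resp.\ $\K_\textup{RSI}$] if its identity relation is meet-irreducible [resp.\ completely meet-irreducible] among its $\K$--congruences.

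We say that $\K$ \emph{algebraizes} $\,\vdash$ if $\Omega^\sbA$ maps the filter lattice of each algebra $\sbA$ isomorphically onto its lattice of $\K$--congruences. It is a standard fact that $\,\vdash$ is then protoalgebraic \cite{BP89,Fon16}.

\begin{thm}[{\cite[Thm.\,8.5]{LMR22}}]\label{quasivarieties}
If\/ $\,\vdash$ has an IL and is algebraized by a quasivariety\/ $\K$, then the following are equivalent.
\begin{enumerate}
\item $\,\vdash$ has a WEML.
\item Each $\sbA\in\K_\textup{RFSI}$ with $|A|>1$ has a greatest proper\/ $\K$--congruence.
\item Each $\sbA\in\K_\textup{RSI}$ has a greatest proper\/ $\K$--congruence.
\end{enumerate}
\end{thm}

\begin{proof}
An algebra $\sbA$ belongs to $\K$ iff its identity relation is a $\K$--congruence, iff $\langle\sbA,F\rangle$ is reduced for some filter $F$. In that case, $\Omega^\sbA$ maps $[F,A]$ isomorphically onto the whole lattice of $\K$--congruences of $\sbA$. Consequently, (ii) follows from Theorem~\ref{main}(ii), while (iii) restates Theorem~\ref{main}(iii). As (ii) obviously implies (iii), Theorem~\ref{main} gives the result.
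\end{proof}

\section{Algebraic Lattices}\label{lattice section}

Let $\sbL$ be an algebraic lattice with greatest element $1$, and $S$ its join semilattice of compact elements. We call $S$ \emph{dually pseudo-complemented} if it has a greatest element (necessarily $1$, as $1=\bigvee S$) and, for each $c\in S$, there is a least $c^*\in S$ with $c\vee c^*=1$. Meets below are taken in $\sbL$. A meet that exists in $S$ is also a meet in $\sbL$, because every element of $L$ is a join of compact ones.

\begin{thm}[{\cite[Thm.\,6.2]{LMR22}}]\label{lattices}
If $S$ is dually pseudo-complemented, then the following are equivalent.
\begin{enumerate}
\item $a=(a\vee c^*)\wedge(a\vee c^{**})$ whenever $a,c\in S$.
\item The same equation holds whenever $a\in L$ and $c\in S$.
\item $[a,1)$ has a greatest element, for each meet-irreducible $a\in L\setminus\{1\}$.
\item $1$ is join-irreducible in\/ $[a,1]$, for each completely meet-irreducible $a\in L$.
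\end{enumerate}
\end{thm}

\begin{proof}
On the set $S$, let $Y\Vdash b$ mean that $b\leq\bigvee Y$, and define
\[
\no(c_1,\dots,c_n)=(c_1\vee\dots\vee c_n)^*.
\]
Then $\Vdash$ is finitary, and $a\mapsto\{b\in S:b\leq a\}$ is an isomorphism from $\sbL$ onto the lattice of closed sets. The law (N1) holds, as $c\vee c^*=1$. For (N2), suppose $c^*\leq c\vee\bigvee Y$, where $c\in S$. Then $c^*\leq c\vee y$ for some compact $y\leq\bigvee Y$, so $c\vee y=1$, whence $c^*\leq y$. Lemma~\ref{key} therefore applies. For $a\neq 1$, it shows that the conclusions of (iii) and (iv) are each equivalent to
\begin{equation}\label{decides}
\text{for all $c\in S$, \ $c^*\leq a$ \,or\, $c^{**}\leq a$.}
\end{equation}

(i)$\Rig$(ii): If a compact element $b$ lies below $a\vee c^*$ and $a\vee c^{**}$, then it lies below $a'\vee c^*$ and $a'\vee c^{**}$ for some compact $a'\leq a$, so $b\leq a'\leq a$, by (i).

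(ii)$\Rig$(iii)$\Rig$(iv): Under (ii), every meet-irreducible element satisfies (\ref{decides}), so (iii) holds. And (iv) amounts to a special case of (iii).

(iv)$\Rig$(i): Each completely meet-irreducible $p\geq a$ satisfies (\ref{decides}), and so it lies above $(a\vee c^*)\wedge(a\vee c^{**})$. Since $\sbL$ is algebraic, $a$ is the meet of these elements $p$, and (i) follows.
\end{proof}

\end{document}
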